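\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathbb S^{n-1}}
\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Affine measure on hypersurfaces of revolution]{$L^p-L^{p'}$ estimates for affine surface measure on hypersurfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that convolution with affine surface measure on any convex hypersurface of revolution in $\R^d$ maps $L^{(d+1)/d}$ to $L^{d+1}$, with a constant depending only on $d$. No smoothness, finite type, monotonicity or multiplicity condition is imposed. The estimate also holds for the nonconvex hypersurfaces generated by convex profiles, and for convex hypersurfaces invariant under a product of two rotation groups. These results follow from a general theorem, which says that the endpoint estimate passes from a profile to the hypersurface obtained by rotating it.
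\end{abstract}

\maketitle

\section{Introduction}

For a hypersurface $S\subset\R^d$ with surface measure $\sigma_S$ and Gaussian curvature $\kappa_S$, let $\mu_S=|\kappa_S|^{1/(d+1)}\sigma_S$ be its affine surface measure. The model for our results is a theorem of Gressman [G]:

\begin{theorem}
Let $S\subset\R^d$ be the graph of a real polynomial. Then
\begin{equation}\label{main}
\Bigl(\int_{\R^d}|f*\mu_S(x)|^{d+1}dx\Bigr)^{\frac1{d+1}}
\le C\Bigl(\int_{\R^d}|f(y)|^{\frac{d+1}d}dy\Bigr)^{\frac d{d+1}},
\end{equation}
where $C$ depends only on $d$ and the degree.
\end{theorem}

For smooth compact hypersurfaces with nonvanishing curvature, \eqref{main} is the estimate of Littman [L] and Strichartz [Str]. Affine measure, whose use in this setting goes back to Drury [D], compensates for vanishing curvature. Oberlin [O2] showed that it is essentially the largest weight for which \eqref{main} can hold, and proved \eqref{main} for characteristic functions under a multiplicity hypothesis. This leaves the problem of whether \eqref{main} holds for all convex hypersurfaces, with a constant depending only on $d$.

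The arguments of [O2] and [G] need a bound on the number of points at which $d$ translates of $S$ meet transversally. Convexity supplies such a bound in the plane. For $d\ge3$ it does not, even for smooth hypersurfaces of revolution (see \S5). The other classical method, based on decay of a damped Fourier transform, fails already for some convex plane curves [CZ]. For the parallel Fourier restriction problem, surfaces of revolution have been studied in [O3], [AS] and [CKZ]. We settle the convolution problem for this class in every dimension.

\begin{theorem}
Let $d\ge3$, and let $S$ be the boundary of a closed convex set in $\R^d$ which has nonempty interior and is invariant under the rotations about a line. Then \eqref{main} holds with $C$ depending only on $d$.
\end{theorem}

No regularity is assumed. By a \emph{hypersurface} we mean a set which is locally the graph of a Lipschitz function having a second order Taylor expansion at almost every point; $\kappa_S$ is computed from that expansion. Convex hypersurfaces qualify, by Alexandrov's theorem. A \emph{convex curve} is the boundary of a closed convex subset of $\R^2$ with nonempty interior.

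Only the profile needs to be convex, and both of its coordinates may be rotated.

\begin{theorem}
Let $\G$ be a convex curve, let $n,m\ge2$, and let $S\subset\R^d$ be either
$$\{(x,s)\in\R^n\times\R:\ x\ne0,\ (|x|,s)\in\G\}$$
or
$$\{(x,y)\in\R^n\times\R^m:\ x\neq 0,\ y\ne0,\ (|x|,|y|)\in\G\}.$$
Then \eqref{main} holds with $C$ depending only on $d$.
\end{theorem}

This covers tori with arbitrary convex cross section, including their saddle-shaped parts, and all convex hypersurfaces invariant under $O(n)\times O(m)$. Both theorems come from the following one, in which the profile has any dimension and convexity plays no part.

\begin{theorem}
Let $n\ge2$, $k\ge1$ and $d=n+k$. Let $\G\subset(0,\infty)\times\R^k$ be a hypersurface such that
$$\|F*\mu_\G\|_{L^{k+2}(\R^{k+1})}\le B\|F\|_{L^{(k+2)/(k+1)}(\R^{k+1})},$$
and suppose that almost every line $\R\times\{s\}$ meets $\G$ in at most $M$ points. Then $S=\{(x,s)\in\R^n\times\R^k:(|x|,s)\in\G\}$ satisfies \eqref{main} with
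$$C=C_d\,B^{\frac{k+2}{d+1}}M^{\frac{n-1}{d+1}}.$$
\end{theorem}

Thm.~4 in turn rests on an estimate for general positive measures. Given a positive $\sigma$-finite Borel measure $\nu$ on $(0,\infty)\times\R^k$ and $h>0$, let $\nu_h$ be its thickening in the first variable,
$$\int F\,d\nu_h=\frac1h\int\!\!\int_{-h}^hF(r+t,s)\,dt\,d\nu(r,s).$$

\begin{theorem}
Let $n\ge2$, $k\ge1$, $1<p<2$ and $q=p'$. Suppose that
\begin{equation}\label{hyp}
\|F*\nu_h\|_{L^q(\R^{k+1})}\le Ah^{-\frac{n-1}q}\|F\|_{L^p(\R^{k+1})}\quad\text{for all }h>0.
\end{equation}
Define the measure $\mu$ on $\R^n\times\R^k$ by
\begin{equation}\label{rot}
\int f\,d\mu=\int\!\!\int_{\SN}f(r\omega,s)\,d\omega\; r^{\frac{n-1}p}d\nu(r,s).
\end{equation}
Then $\|f*\mu\|_q\lesssim A\|f\|_p$.
\end{theorem}

(Implicit constants depend only on $n$, $k$, $p$, and on an order of decay $N$ when one is present.) The measure $\nu$ may be very rough, and we use no decay of $\hat\nu$. Instead we add a parameter, replacing $f$ by the half-wave $e^{it|D_x|}f$. On half-waves, convolution with $\mu$ acts as a convolution in $(t,s)$ alone, so that after averaging in $t$ we can apply \eqref{hyp} at each point of $\R^n$. What remains is a bilinear expression that does not involve $\nu$, and we estimate it by interpolation between $L^1$ and $L^2$. The reduction of a radial operator to a one-dimensional kernel is familiar from the theory of radial multipliers; see Garrig\'os and Seeger [GS] and Heo, Nazarov and Seeger [HNS].

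The method uses the rotational symmetry in an essential way, and we do not settle the problem for convex hypersurfaces without symmetry.

The bilinear estimate, for functions with separated supports, is proved in \S2, and \S3 shows how to remove such a support condition. Thm.~5 is proved in \S4. In \S5 we deduce Thms.~2, 3 and 4, and comment on sharpness and on the multiplicity hypothesis.

\section{Half-waves in narrow sectors}

We use the angular decomposition of Seeger, Sogge and Stein [SSS]. Fix a real $\psi\in C_0^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$. For $e\in\SN$ write $x_e^\perp=x-(x\cdot e)e$. Given $R\ge1$, call $b$ an \emph{$R$-cutoff at $e$} if it is smooth and homogeneous of degree $0$ on $\R^n\setminus0$, and its restriction to $\SN$ is supported in $\{|\omega-e|\le\frac12R^{-1/2}\}$ and has derivatives of order $j$ bounded by $C_jR^{j/2}$.

Let $\E_R$ be a maximal $\frac14R^{-1/2}$-separated subset of $\SN$. Choose real $R$-cutoffs $\chi^R_e$ at the points $e\in\E_R$ such that $\sum_e(\chi_e^R)^2=1$. Their supports have bounded overlap. Counting the points of $\E_R$ near $\pm\omega$ gives
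\begin{equation}\label{count}
\sum_{e\in\E_R}\bigl(1+R^{1/2}|\omega_e^\perp|\bigr)^{-n}\lesssim1,\qquad\omega\in\SN.
\end{equation}

\begin{lemma}
Let $b$ be an $R$-cutoff at $e$. If $|t|\le R$ or $|x|\le R$, then for every $N$,
$$\Bigl|\int e^{i(x\cdot\xi+t|\xi|)}\psi(|\xi|)b(\xi)\,d\xi\Bigr|
\lesssim R^{-\frac{n-1}2}\bigl(1+|x\cdot e+t|+R^{-1/2}|x_e^\perp|\bigr)^{-N}.$$
\end{lemma}

\begin{proof}
Put $u=R^{1/2}\xi_e^\perp$. On the support of the integrand we have $|u|\le2$ and $\xi\cdot e\ge\frac78|\xi|$. Set
$$E=|\xi|-\xi\cdot e=\frac{|u|^2}{R(|\xi|+\xi\cdot e)}.$$
If $|t|\le R$, use the coordinates $(\rho,u)$ with $\rho=\xi\cdot e$. The phase becomes
$$\rho(x\cdot e+t)+R^{-1/2}x_e^\perp\cdot u+tE.$$
If $|x|\le R$, use the coordinates $(\rho,u)$ with $\rho=|\xi|$. The phase becomes
$$\rho(x\cdot e+t)+R^{-1/2}x_e^\perp\cdot u-(x\cdot e)E.$$
In either case the last term of the phase, the amplitude, and $R^{(n-1)/2}$ times the Jacobian have uniformly bounded derivatives of all orders in $(\rho,u)$. The integral is thus $R^{-(n-1)/2}$ times the Fourier transform of a function in a bounded subset of $C_0^\infty(\R^n)$, evaluated at $-(x\cdot e+t,R^{-1/2}x_e^\perp)$.
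\end{proof}

Now fix $L\ge1$ and put $\delta=L^{-1/2}$. For $e\in\E_L$ let
$$K_e(x,t)=(2\pi)^{-n}\int e^{i(x\cdot\xi+t|\xi|)}\psi(|\xi|)\chi_e^L(\xi)\,d\xi,$$
and introduce the weights
$$T_e(x)=1+\frac{|x\cdot e|}L+\delta|x_e^\perp|,\qquad
V_e(x)=1+\frac{|x_e^\perp|}{\delta(L+|x|)}.$$
The first is adapted to a tube of length $L$ and width $L^{1/2}$, and the second to the cone of aperture $\delta$ which continues that tube.

\begin{lemma}
For all $x\in\R^n$,
\begin{align}
\int_{-L}^L|K_e(x,t)|\,dt&\lesssim\delta^{n-1}T_e(x)^{-2n-1},\label{near}\\
\int_\R(L+|t|)^{\frac{n-1}2}|K_e(x,t)|\,dt&\lesssim V_e(x)^{-n}.\label{far}
\end{align}
\end{lemma}

\begin{proof}
If $|t|\le L$, then $|x\cdot e|/L\le1+|x\cdot e+t|$. Hence \eqref{near} follows from Lemma~1 with $R=L$.

For \eqref{far}, fix $x$, let $R=L+|x|$, and write
$$\chi_e^L=\sum_{v\in\E_R,\ |v-e|\le\delta}\chi_e^L(\chi_v^R)^2.$$
Since $R\ge L$, the term indexed by $v$ is an $R$-cutoff at $v$. Also $|x|\le R$ and $L+|t|\le R(1+|x\cdot v+t|)$. By Lemma~1, the left side of \eqref{far} is therefore
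\begin{equation}\label{sumv}
\lesssim\sum_{v\in\E_R,\ |v-e|\le\delta}\bigl(1+R^{-1/2}|x_v^\perp|\bigr)^{-2n}.
\end{equation}
For these $v$ we have $|x_e^\perp|\le|x_v^\perp|+\delta|x|$. As $\delta R\ge R^{1/2}$, it follows that $V_e(x)\le2+R^{-1/2}|x_v^\perp|$. So it suffices to show that the sum in \eqref{sumv} is $O(1)$ when the exponent $-2n$ is replaced by $-n$. If $|x|\le L$, then $R\le2L$ and the sum has $O(1)$ terms. If $|x|\ge L$, then $|x|\ge R/2$ and we apply \eqref{count} with $\omega=x/|x|$.
\end{proof}

For a function $f$ on $\R^n\times\R^k$ define
$$W_ef(z,t,s)=\int_{\R^n}K_e(z-y,t)f(y,s)\,dy,$$
and let $W_ef(z)$ denote the resulting function of $(t,s)\in\R^{k+1}$. We say that an ordered pair $(f,g)$ is \emph{separated at scale $L$} if there is a cube $Q\subset\R^n$ of side $L$ such that $f$ is supported in $Q\times\R^k$, and either $L=1$ or $g$ vanishes on $3Q\times\R^k$. Here $3Q$ is the concentric cube of side $3L$.

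\begin{proposition}
Let $1\le p\le2$ and $\beta=(n-1)(\frac1p-\frac12)$. If $(f,g)$ is separated at scale $L\ge1$, then
\begin{equation}\label{bil}
\frac1L\sum_{e\in\E_L}\int_{\R^n}\bigl\|\one_{|t|\le L}W_ef(z)\bigr\|_p\,
\bigl\|(L+|t|)^\beta W_eg(z)\bigr\|_p\,dz\lesssim\|f\|_p\|g\|_p,
\end{equation}
where the norms on the left are taken in $(t,s)$.
\end{proposition}

\begin{proof}
We may assume that $Q$ is centered at the origin.

Let first $p=1$. By Lemma~2 it is enough to show that
\begin{equation}\label{L1}
\sum_{e\in\E_L}\frac{\delta^{n-1}}L\int_{\R^n}T_e(u)^{-2n-1}V_e(w+u)^{-n}du\lesssim1
\end{equation}
whenever $|w|\ge L$ or $L=1$. (Here $w=y-x$ and $u=z-y$, where $y$ and $x$ are the $\R^n$ variables of $f$ and $g$.) From $L+|w+u|\le(L+|w|)(1+|u|/L)$ and $\delta L=\delta^{-1}$ we get
$$V_e(w)\le V_e(w+u)\Bigl(1+\frac{|u|}L+\delta|u_e^\perp|\Bigr)\le2V_e(w+u)T_e(u).$$
Since $\int T_e^{-n-1}\lesssim L\delta^{1-n}$, the left side of \eqref{L1} is $\lesssim\sum_eV_e(w)^{-n}$. If $L=1$, this sum has $O(1)$ terms. If $|w|\ge L$, then $V_e(w)\ge1+\frac12L^{1/2}|\omega_e^\perp|$ with $\omega=w/|w|$, and \eqref{count} applies.

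Next let $p=2$, so that $\beta=0$. Put $a_e(z)=1+(z\cdot e)^2/L^2$. By the Cauchy--Schwarz inequality, \eqref{bil} follows from
\begin{align}
\frac1L\sum_e\int a_e(z)\bigl\|\one_{|t|\le L}W_ef(z)\bigr\|_2^2\,dz&\lesssim\|f\|_2^2,\label{L2a}\\
\frac1L\sum_e\int a_e(z)^{-1}\|W_eg(z)\|_2^2\,dz&\lesssim\|g\|_2^2.\label{L2b}
\end{align}
Denote by $\hat f(\xi,s)$ the Fourier transform in the first variable. For $|t|\le L$, the function $e^{it|\xi|}\psi(|\xi|)\chi_e^L(\xi)$ is bounded and its gradient is $O(L)$. Plancherel's theorem and the bounded overlap of the sectors give, for each such $t$,
$$\sum_e\iint a_e(z)|W_ef(z,t,s)|^2dz\,ds
\lesssim\|\hat f\|_2^2+L^{-2}\|\nabla_\xi\hat f\|_2^2\lesssim\|f\|_2^2,$$
because $f$ is supported in $Q\times\R^k$. Integration in $t$ yields \eqref{L2a}.

Inequality \eqref{L2b} is the usual local energy estimate. On the support of $\chi_e^L$, the map $\xi\mapsto(\xi_e^\perp,|\xi|)$ is injective and has Jacobian between $\frac78$ and $1$. Plancherel's theorem in the variables $(z_e^\perp,t)$ therefore gives, for every $c\in\R$,
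$$\int_{z\cdot e=c}\|W_eg(z)\|_2^2\,dz_e^\perp\lesssim\iint|\chi_e^L(\xi)\hat g(\xi,s)|^2d\xi\,ds.$$
We integrate against $L^{-1}(1+c^2/L^2)^{-1}dc$ and sum in $e$ to obtain \eqref{L2b}.

Finally, let $\Omega=\R^n$ if $L=1$ and $\Omega=\R^n\setminus3Q$ otherwise. Consider the bilinear map
$$(f,g)\longmapsto\one_{|t|\le L}W_ef(z,t,s)\,W_eg(z,t',s')$$
on $L^p(Q\times\R^k)\times L^p(\Omega\times\R^k)$. The left side of \eqref{bil} is $L^{-1}$ times the norm of its value in $L^1(\E_L\times\R^n;X_p)$, where
$$\|H\|_{X_p}=\|(L+|t'|)^\beta H\|_{L^p(dt\,ds\,dt'ds')}.$$
Since $\beta$ is an affine function of $1/p$, these spaces form a complex interpolation scale [BL, Thms.~5.1.2 and 5.5.3]. Bilinear interpolation [BL, Thm.~4.4.1] now gives \eqref{bil} for $1<p<2$.
\end{proof}

\section{Removing the support condition}

A sum over the scales $L$ would diverge. The next proposition avoids such a sum by exploiting the strict inequality $p<p'$, in the same spirit as the lemma of Christ and Kiselev [CK].

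\begin{proposition}
Let $1<p<2$, and let $\Lambda$ be a bounded sesquilinear form on $L^p(\R^n\times\R^k)$. Suppose that
$$|\Lambda(f,g)|\le A\|f\|_p\|g\|_p$$
for all $f,g\in L^1\cap L^\infty$ such that $(f,g)$ or $(g,f)$ is separated at some scale $L\ge1$. Then $\|\Lambda\|\lesssim A$.
\end{proposition}

\begin{proof}
Since $2/p>1$, we can fix $\varepsilon\in(0,1)$, depending only on $n$ and $p$, with $2(6^n\varepsilon)^{2/p}\le\varepsilon/2$. Let $f,g\in L^1\cap L^\infty$ with $\|f\|_p=\|g\|_p=1$. For $E\subset\R^n$ write $f_E=f\one_{E\times\R^k}$, and define a probability measure on $\R^n$ by
$$P(E)=\tfrac12\bigl(\|f_E\|_p^p+\|g_E\|_p^p\bigr).$$
Note that $\|f_E\|_p\|g_E\|_p\le P(E)^{2/p}$. Let $L$ be the smallest of the numbers $1,2,4,\dots$ for which some cube $Q$ of side $L$ has $P(Q)>\varepsilon$. Then
\begin{equation}\label{split}
\Lambda(f,g)=\Lambda(f_{Q^c},g_{Q^c})+\Lambda(f_Q,g)+\Lambda(f_{Q^c},g_Q),
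\end{equation}
and the first term has modulus at most $(1-\varepsilon)\|\Lambda\|$.

If $L=1$, each of the other two terms has modulus at most $A$. If $L>1$, then $3Q$ is a union of $6^n$ cubes of side $L/2$, so that $P(3Q)\le6^n\varepsilon$. Split $g$ in the second term of \eqref{split}, and $f_{Q^c}$ in the third, into the parts over $3Q$ and over its complement. Each of these two terms is then bounded by $(6^n\varepsilon)^{2/p}\|\Lambda\|+A$. In both cases,
$$|\Lambda(f,g)|\le(1-\varepsilon/2)\|\Lambda\|+2A.$$
Taking the supremum over $f$ and $g$, we obtain $\|\Lambda\|\le4A/\varepsilon$.
\end{proof}

\section{Rotation of a positive measure}

\begin{proof}[Proof of Thm.~5]
Write $\|\nu\|_{p,q}$ for the $L^p\to L^q$ norm of convolution with $\nu$. The hypothesis \eqref{hyp} is preserved if we restrict $\nu$ to a subset, or convolve it in $s$ with a probability density in $C_0^\infty(\R^k)$. By monotone convergence and Fatou's lemma, we may thus assume that $\nu$ is finite, has compact support, and has been mollified in $s$.

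We first reduce to unit frequency. Choose $\varphi\in C_0^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\rho)=1$ for $\rho>0$, and let
$$U_\lambda f=\varphi(|D_x|/\lambda)(f*\mu).$$
Since $p\le2\le q$, the Littlewood--Paley inequalities in $x$ and Minkowski's inequality give, for Schwartz functions $f$,
\begin{align*}
\|f*\mu\|_q&\lesssim\Bigl(\sum_j\|U_{2^j}f\|_q^2\Bigr)^{1/2}\\
&\le\sup_\lambda\|U_\lambda\|_{L^p\to L^q}\Bigl(\sum_j\|\psi(2^{-j}|D_x|)f\|_p^2\Bigr)^{1/2}
\lesssim\sup_\lambda\|U_\lambda\|_{L^p\to L^q}\|f\|_p.
\end{align*}
Pushing a measure forward by a linear map of determinant $J>0$ multiplies $\|\cdot\|_{p,q}$ by $J^{1/q-1/p}$. Let $\nu'$ be $\lambda^{1/p-n/q}$ times the pushforward of $\nu$ under $(r,s)\mapsto(\lambda r,s)$. Then
$$\|\nu'_h\|_{p,q}=\lambda^{-\frac{n-1}q}\|\nu_{h/\lambda}\|_{p,q}\le Ah^{-\frac{n-1}q}.$$
The measure associated with $\nu'$ by \eqref{rot} is $\lambda^{n/p-n/q}$ times the pushforward of $\mu$ under $(x,s)\mapsto(\lambda x,s)$. Its operator $U_1$ therefore has the same norm as the operator $U_\lambda$ of $\mu$. So it suffices to prove that $U=U_1$ has norm $\lesssim A$.

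Next we express $U$ through the half-wave group. Let $\mathcal J(|\xi|)=\int_{\SN}e^{-i\xi\cdot\omega}d\omega$. The multiplier of $U$ is $\mathfrak m(|\xi|,\tau)$, where
$$\mathfrak m(\rho,\tau)=\int\varphi(\rho)\mathcal J(r\rho)e^{-is\cdot\tau}r^{\frac{n-1}p}d\nu(r,s).$$
By our assumptions on $\nu$, both $\mathfrak m$ and the kernel of $U$ are Schwartz functions. In particular, $U:L^p\to L^q$ has finite norm. If $H$ is the inverse Fourier transform of $\mathfrak m$ on $\R^{k+1}$, then
\begin{equation}\label{wave}
Uf(\cdot,s)=\iint H(u,v)\,e^{-iu|D_x|}f(\cdot,s-v)\,du\,dv.
\end{equation}

Write $\varphi(\rho)\mathcal J(r\rho)=\int b_r(u)e^{-iu\rho}du$. The function $\mathcal J$ is smooth, and for $\rho\ge\frac12$ it equals $\sum_\pm e^{\pm i\rho}a_\pm(\rho)$, where the $a_\pm$ are symbols of order $-\frac{n-1}2$ [St, Ch.~VIII]. Integration by parts gives
$$|b_r(u)|\lesssim(1+r)^{-\frac{n-1}2}\sum_\pm(1+|u\mp r|)^{-N},\qquad r>0.$$
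Let $\beta=(n-1)(\frac1p-\frac12)$. Since $1+r\le(1+|u|)(1+|u\mp r|)$, we have
$$r^{\frac{n-1}p}|b_r(u)|\lesssim(1+|u|)^\beta\sum_\pm(1+|u\mp r|)^{-2}.$$
Consequently, as measures on $\R^{k+1}$,
\begin{equation}\label{maj}
|H(u,v)|\,du\,dv\lesssim(1+|u|)^\beta\,d\eta(u,v),
\end{equation}
where
$$\int F\,d\eta=\sum_\pm\iint F(u,s)(1+|u\mp r|)^{-2}du\,d\nu(r,s).$$
The measure $\eta$ is dominated by a sum, with summable coefficients, of translates of $\nu_1$ and of its reflection in the first variable. Hence \eqref{hyp}, with $h=1$, gives
\begin{equation}\label{eta}
\|\eta\|_{p,q}\lesssim A.
\end{equation}

Now let $f,g\in L^1\cap L^\infty$, with $(f,g)$ separated at scale $L$. On the support of $\mathfrak m(|\xi|,\tau)$ we have $\sum_e\psi(|\xi|)^2\chi_e^L(\xi)^2=1$. Since $e^{it|D_x|}$ is unitary, it follows that for \emph{every} $t\in\R$,
$$\la Uf,g\ra=\la f,U^*g\ra=\sum_{e\in\E_L}\iint W_ef(z,t,s)\,\overline{W_eU^*g(z,t,s)}\,dz\,ds.$$
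By \eqref{wave},
$$W_eU^*g(z,t,s)=\iint\overline{H(u,v)}\,W_eg(z,t+u,s+v)\,du\,dv.$$
We average over $|t|\le L$. For such $t$ we have $1+|u|\le2(L+|t+u|)$. Setting
$$F_{e,z}=\one_{|t|\le L}|W_ef(z)|,\qquad G_{e,z}=(L+|t|)^\beta|W_eg(z)|,$$
and using \eqref{maj}, \eqref{eta} and Prop.~1 in turn, we obtain
\begin{align*}
|\la Uf,g\ra|&\lesssim\frac1L\sum_e\int_{\R^n}\int_{\R^{k+1}}(F_{e,z}*\eta)\,G_{e,z}\,dt\,ds\,dz\\
&\lesssim\frac AL\sum_e\int_{\R^n}\|F_{e,z}\|_p\|G_{e,z}\|_p\,dz\lesssim A\|f\|_p\|g\|_p.
\end{align*}
The adjoint $U^*$ has the form \eqref{wave} with $H$ replaced by $\overline{H(-u,-v)}$, and this satisfies \eqref{maj} and \eqref{eta} with $\eta$ reflected. So the same bound holds when $(g,f)$ is separated. Prop.~2, applied to $\Lambda(f,g)=\la Uf,g\ra$, now gives $\|U\|_{L^p\to L^q}\lesssim A$.
\end{proof}

\section{Affine surface measure}

\begin{proof}[Proof of Thm.~4]
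Let $q=d+1$, $p=q'$, $q_0=k+2$ and $p_0=q_0'$. Denote by $\mathbf n_r$ the first component of the unit normal to $\G$ at $(r,s)$. In the coordinates $x=r\omega$,
$$d\sigma_S=r^{n-1}d\omega\,d\sigma_\G,\qquad|\kappa_S|=|\kappa_\G|\Bigl(\frac{|\mathbf n_r|}r\Bigr)^{n-1}.$$
The second formula is classical for smooth $\G$. It holds almost everywhere in general: at almost every point, $\G$ has second order contact with a smooth hypersurface, and this contact persists after both are rotated. Thus $\mu_S$ is the measure \eqref{rot} associated with
$$d\nu=|\kappa_\G|^{\frac1q}|\mathbf n_r|^{\frac{n-1}q}d\sigma_\G
=\bigl(|\kappa_\G|^{\frac1{q_0}}\bigr)^\theta|\mathbf n_r|^{1-\theta}d\sigma_\G,
\qquad\theta=\frac{q_0}q,\quad1-\theta=\frac{n-1}q.$$

It remains to verify \eqref{hyp}. Let $d\zeta=|\mathbf n_r|\,d\sigma_\G$ and $F\ge0$. Since $\frac\theta{p_0}+1-\theta=\frac1p$, H\"older's inequality gives the pointwise bound
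\begin{equation}\label{holder}
F*\nu_h\le\bigl(F^{p/p_0}*(\mu_\G)_h\bigr)^\theta\bigl(F^p*\zeta_h\bigr)^{1-\theta}.
\end{equation}
The projection $(r,s)\mapsto s$ has Jacobian $|\mathbf n_r|$ on $\G$. By the area formula it pushes $\zeta$ forward to at most $M$ times Lebesgue measure, and so
$$\|F^p*\zeta_h\|_\infty\le Mh^{-1}\|F\|_p^p.$$
By hypothesis and Minkowski's inequality,
$$\|F^{p/p_0}*(\mu_\G)_h\|_{q_0}\le2B\|F\|_p^{p/p_0}.$$
As $\theta q=q_0$, taking $L^q$ norms in \eqref{holder} yields \eqref{hyp} with $A=(2B)^\theta M^{1-\theta}$. Thm.~5 completes the proof.
\end{proof}

To apply Thm.~4 we need the planar estimate. For smooth curves see [O1], [O2] and [G]. We include a proof, by the Jacobian method of [O2] and [G], to make clear that no regularity is required.

\begin{proposition}
For every convex curve $\G$, $\|F*\mu_\G\|_3\le4\|F\|_{3/2}$.
\end{proposition}

\begin{proof}
Apart from vertical pieces, which carry no affine measure, $\G$ consists of at most two graphs, one convex and one concave. By reflection and monotone convergence, it suffices to prove the bound with constant $2$ for
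$$\mathcal AF(x)=\int_IF\bigl(x-(s,\gamma(s))\bigr)\gamma''(s)^{1/3}ds,$$
where $\gamma$ is convex and Lipschitz on a compact interval $I$, $\gamma''$ is its pointwise second derivative, and $F\ge0$ is continuous with compact support.

Put $G=F^{3/2}$. Fix $x$, and for $u\in\R$ set
$$w(s)=G\bigl(x-(s,\gamma(s))\bigr),\qquad a=\int_Iw,\qquad b(u)=\int_Iw\,|\gamma'-u|.$$
Since $\gamma'$ is monotone, $\int_I\gamma''(t+|\gamma'-u|)^{-2}ds\le2/t$ for $t>0$. H\"older's inequality then gives
$$\mathcal AF(x)^3=\Bigl(\int_Iw^{2/3}(\gamma'')^{1/3}\Bigr)^3\le\frac2t\bigl(ta+b(u)\bigr)^2.$$
If $a>0$, we let $t\to b(u)/a$ and get $\mathcal AF(x)^3\le8ab(u)$. Taking $u=\gamma'(s')$ and averaging with respect to $a^{-1}w(s')\,ds'$, we find that
$$\mathcal AF(x)^3\le8\int_I\!\int_Iw(s)w(s')\,|\gamma'(s)-\gamma'(s')|\,ds\,ds'.$$
This is trivially true for $a=0$ as well. Let $\Phi(y)=\int G(x)G(x+y)\,dx$. Integration in $x$ gives
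$$\|\mathcal AF\|_3^3\le8\int_I\!\int_I\Phi\bigl(s-s',\gamma(s)-\gamma(s')\bigr)|\gamma'(s)-\gamma'(s')|\,ds\,ds'.$$
For fixed $v=s-s'$, the function $s'\mapsto\gamma(s'+v)-\gamma(s')$ is monotone and Lipschitz. After a change of variables, the right side is thus at most $8\|\Phi\|_1=8\|F\|_{3/2}^3$.
\end{proof}

\begin{proof}[Proofs of Thms.~2 and 3]
Almost every line in a given direction meets a convex curve in at most two points. By Prop.~3, Thm.~4 applies to $\G\cap\{r>0\}$ with $k=1$, $B=4$ and $M=2$. This proves the first case of Thm.~3.

For the second case, let
$$\G'=\{(x,s)\in\R^n\times(0,\infty):\ x\ne0,\ (|x|,s)\in\G\}.$$
We have just shown that $\G'$ satisfies \eqref{main} in $\R^{n+1}$, and almost every line parallel to the $s$-axis meets it at most twice. Now apply Thm.~4 to $\G'$, with $s$ as the radial variable and $\R^m$ as the rotated factor.

In Thm.~2, the section of the convex set by a two-dimensional plane containing the axis is bounded by a convex curve $\G$. Off the axis, $S$ is the first hypersurface of Thm.~3. The axis has zero surface measure, since $d\ge3$.
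\end{proof}

\noindent{\bf Remark 1.} Suppose that $S$ in Thm.~2 or 3 is bounded and $\mu_S\ne0$. Then convolution with $\mu_S$ maps $L^a$ to $L^b$ exactly when $(\frac1a,\frac1b)$ lies in the closed triangle with vertices $(0,0)$, $(1,1)$ and $(\frac d{d+1},\frac1{d+1})$. Sufficiency follows by interpolation, as $\mu_S$ is finite. For necessity, let $f$ be the characteristic function of a ball of radius $\varepsilon$. Then $f*\mu_S$ has integral comparable to $\varepsilon^d$ and is supported in a set of measure $O(\varepsilon)$, which forces $\frac da\le d-1+\frac1b$. The other two sides of the triangle come from duality and translation invariance.

\medskip
\noindent{\bf Remark 2.} The multiplicity hypothesis can fail for smooth convex hypersurfaces of revolution. Let $n=d-1\ge2$, and let $\phi\in C^\infty(\R)$ be supported in $[1,2]$, with infinitely many simple zeros. For small $\varepsilon>0$ the function $\Psi(x)=|x|^2+\varepsilon\phi(|x|^2)$ is convex on $\R^n$. Consider the graph of $\Psi$ and its $n$ translates
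$$s=\Psi(x-y)-1,\qquad y\in\{-e_2,e_2,e_3,\dots,e_n\}.$$
If $u\in(1,2)$ is a simple zero of $\phi$, all $d$ graphs pass through $(x,u)$, where $x=\sqrt u\,e_1$. Their gradients there are $2(1+\varepsilon\phi'(u))x$ and the vectors $2(x-y)$, and these are affinely independent. So these $d$ translates meet transversally at infinitely many points.

\end{document}
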